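# The sample complexity of locally private binary hypothesis testing, for every instance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pensia, Asadi, Jog and Loh determined the sample complexity of testing $p$ against $q$ under local differential privacy (LDP) when $p$ and $q$ are binary. For larger alphabets they found the worst-case rate up to logarithmic factors and asked for an instance-by-instance characterization. We give one. It is an explicit formula, tight up to universal constants for every pair $(p,q)$, every $(\varepsilon,\delta)$, every bound on the number of messages, and all error probabilities up to $1/8$. It also holds for fully interactive protocols. As consequences, we obtain the minimax rate with no logarithmic gap, the optimal threshold for free privacy, and the tight cost of communication constraints under pure LDP.

## 1. The problem and previous results

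Let $p\ne q$ be distributions on a finite set of size $k$. Write
$$\nu=\tfrac12\sum_x|p(x)-q(x)|,\qquad \rho=\sum_x\big(\sqrt{p(x)}-\sqrt{q(x)}\big)^2,\qquad L(x)=\log\frac{p(x)}{q(x)}\in[-\infty,\infty],$$
with $L=0$ where both masses vanish. The symbols $\lesssim$ and $\asymp$ hide universal constants only.

Let $\varepsilon>0$, $\delta\in[0,1]$ and $\ell\in\{2,3,\dots,\infty\}$. Let $\mathcal C(\varepsilon,\delta,\ell)$ be the class of channels $T$ with a countable output alphabet of size at most $\ell$ such that
$$T(E|x)\le e^\varepsilon T(E|x')+\delta\quad\text{for all }E,x,x'.$$
Thus $\delta=0$ is pure LDP, and $\delta=1$ imposes no privacy.

Each of $n$ users holds an independent sample, all from $p$ or all from $q$, and releases it through a channel in the class. Let $n^*=n^*(\varepsilon,\delta,\ell)$ be the least $n$ for which some choice of channels and test has error at most $\alpha$ under $p$ and at most $\beta$ under $q$. Let $n^{\rm int}\le n^*$ be the same quantity for fully interactive (blackboard) protocols, defined in Section 5.

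We assume $0<\alpha,\beta\le1/8$. *Constant errors* means $\alpha=\beta\in[1/20,1/8]$. The criterion of [1], total error at most $0.1$, lies between two such choices.

**Previous results.** The first two items concern constant errors, with $\delta=0$ and $\ell=\infty$ unless stated otherwise.

* For $\varepsilon\le1$, $n^*\asymp1/(\varepsilon^2\nu^2)$ [5], even with full interaction [6].
* For $\varepsilon\ge1$, Pensia, Asadi, Jog and Loh [1] proved $n^*\asymp 1/\rho+1/(e^\varepsilon\nu^2)$ for binary pairs. For general pairs they proved
$$n^*\lesssim\min\Big\{\frac1{\nu^2},\ \frac{\Lambda^2}{e^\varepsilon\rho^2}+\frac\Lambda\rho\Big\},\qquad \Lambda=\log(4/\rho),\tag{1}$$
and gave ternary pairs attaining (1) with $\Lambda$ replaced by $1$. They showed that $n^*\asymp1/\rho$ once $e^\varepsilon\gtrsim\Lambda/\rho$, and that a limit of $\ell$ outputs costs a factor $O(1+(\log n^*)/\ell)$. For $\delta>0$ they gave an upper bound, shown to be tight for binary pairs. They left open an instance-optimal characterization, suggesting that hockey-stick divergences might provide one, and the power of interaction.
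* Ghazi, Nasser, Calmon and Issa [2] proved that, for $\delta=0$, every $f$-divergence is maximized by randomized response on some partition into likelihood-ratio intervals. A dynamic program finds the partition in time $O(k^3)$, or $O(\ell k^2)$ with $\ell$ outputs. This evaluates any given instance, but does not give a formula for $n^*$.
* Kazemi, Pensia and Jog [3], building on [4], treated general error probabilities and showed that *sequential* interaction saves at most a constant factor. They left the blackboard case open.

## 2. Results

Put $\kappa=e^\varepsilon-1$ and $\theta=\kappa/(\kappa+2)\asymp\min(1,\varepsilon)$. For $t\ge0$, define the hockey-stick profiles
$$D_+(t)=\sum_x\big(p(x)-e^tq(x)\big)_+,\qquad D_-(t)=\sum_x\big(q(x)-e^tp(x)\big)_+ .$$
They are continuous and nonincreasing, and $D_\pm(0)=\nu$. For each sign $\sigma$, the *clipping level* $\tau_\sigma>0$ is the unique solution of
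$$e^{\tau_\sigma}-1=\kappa D_\sigma(\tau_\sigma).\tag{2}$$
Define the clipped Jeffreys divergence
$$J(c_+,c_-)=\sum_{L>0}(p-q)\min(L,c_+)+\sum_{L<0}(q-p)\min(-L,c_-).$$

Our first theorem answers the question of [1].

**Theorem 1.** For $\delta=0$, $\ell=\infty$ and constant errors, every pair $p\ne q$ and every $\varepsilon>0$ satisfy
$$n^*\asymp n^{\rm int}\asymp\frac1{\min(1,\varepsilon)\,J(\tau_+\wedge1,\ \tau_-\wedge1)} .$$

This is a local counterpart of the theorem of Canonne et al. [7] for central privacy, where the likelihood ratio is clipped by a different rule.

For the general statement, put
$$a=\log\tfrac1\alpha,\quad b=\log\tfrac1\beta,\quad \lambda=\frac b{a+b},\quad\bar\lambda=1-\lambda,\quad h=\frac{ab}{a+b},\quad r_+=\frac1{\bar\lambda},\quad r_-=\frac1\lambda,$$
$$F_\sigma(t)=\theta\Big(D_\sigma(t)-\frac{e^t-1}\kappa\Big)_+,\qquad G_\sigma=\delta D_\sigma+(1-\delta)F_\sigma .$$
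Call $t$ *dyadic* if $t=2^j$ for some $j\in\mathbb Z$. Define
$$S_\ell=\text{the sum of the $\ell$ largest terms of the family }\big(t\,G_\sigma(t):\ \sigma=\pm,\ t\le r_\sigma\text{ dyadic}\big),$$
$$\bar A=1-\lambda\bar\lambda\sum_\sigma\int_0^\infty e^{-t/r_\sigma}G_\sigma(t)\,dt .$$

**Theorem 2.** For all $p\neq q$ and all $\varepsilon,\delta,\ell,\alpha,\beta$ as above,
$$n^*\asymp n^{\rm int}\asymp\begin{cases}\dfrac{\log(1/\alpha\beta)}{S_\ell}&\text{if }\bar A\ge1/16,\\[3mm] 1+\dfrac h{\log(1/\bar A)}&\text{if }\bar A<1/16.\end{cases}$$
The first formula is valid whenever $\nu\le15/16$, and for every pair when the errors are constant. Moreover,
$$S_\infty\asymp\theta\,J(\tau_+\wedge r_+,\ \tau_-\wedge r_-)+\delta\,J(r_+,r_-).\tag{3}$$

The values $(\nu,\rho)$ that can occur satisfy $\phi(\nu)\le\rho\le2\nu$, where $\phi(s)=2-2\sqrt{1-s^2}$.

**Theorem 3 (minimax rate).** Let $\delta=0$, let the errors be constant, and let $0<\nu<1$ and $\phi(\nu)\le\rho\le2\nu$. The supremum of $n^*$ over all pairs with these values of $\nu$ and $\rho$ is $\asymp1/(\varepsilon^2\nu^2)$ for $\varepsilon\le1$. For $\varepsilon\ge1$ it is
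$$\asymp\ \min\left\{\frac1{\nu^2},\ \ \frac1{e^\varepsilon\rho^2}+\frac1\rho\Big(1+\frac{\log(2\nu/\rho)}\ell\Big)\right\}.$$

Taking $\ell=\infty$ removes both factors involving $\Lambda$ from (1). In particular, $n^*\asymp1/\rho$ as soon as $e^\varepsilon\ge\max(e,1/\rho)$. This matches the worst-case lower bound of [1] on the threshold for free privacy.

The next theorem answers the blackboard question of [1, 3] for arbitrary per-user constraints. Write $A_\lambda(P,Q)=\sum_yP(y)^\lambda Q(y)^{1-\lambda}$.

**Theorem 4 (interaction).** Let $\mathcal C$ be any class of channels, let $\lambda\in(0,1)$, and put $A^*=\inf_{T\in\mathcal C}A_\lambda(Tp,Tq)$. The transcript laws $\Pi_p,\Pi_q$ of any fully interactive $n$-user protocol obeying $\mathcal C$ satisfy
$$A_\lambda(\Pi_p,\Pi_q)\ge(A^*)^n.$$
Consequently, $n^{\rm int}\le n^*\le6\,n^{\rm int}$ for the class $\mathcal C$.

**Corollary 5.** Suppose that $\nu\le15/16$ or that the errors are constant.

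1. We have
$$\frac1{n^*(\varepsilon,\delta,\ell)}\asymp\frac1{n^*(\varepsilon,0,\ell)}+\frac\delta{n^*(\varepsilon,1,\ell)}.$$
In particular, the approximate-LDP upper bound of [1] is tight for all pairs.
2. We have $n^*(\varepsilon,0,\ell)\lesssim(1+\varepsilon/\ell)\,n^*(\varepsilon,0,\infty)$, and this factor is best possible for every $\varepsilon$ and $\ell$. Thus $\log_2(1+\varepsilon)+O(1)$ bits per user suffice, independently of $p$ and $q$.
3. For $\delta=0$ and any $\ell$, a channel achieving $O(n^*)$ samples can be found with $O(k\log k+\varepsilon)$ arithmetic operations, counting $\exp$ and $\log$ as single operations.

**Method.** The function $G_\sigma(t)$ is the largest hockey-stick divergence achievable at a single $t$, and the maximizing channel depends on $t$. The main step, Proposition 9, shows that one channel captures a constant fraction of the weighted integral of this envelope. Geometric quantization of likelihood ratios is familiar from the non-private setting [8, 9]. Here the grid is kept below the level (2), which makes the noise from all blocks a geometric series controlled by the signal.

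## 3. Three known tools

We include short proofs for completeness.

**Lemma 6** (cf. [3]). Let $\lambda$ and $h$ be as in Section 2. If $A_\lambda(P,Q)\le e^{-2h}$, then some test between $P$ and $Q$ has errors at most $\alpha,\beta$. Conversely, if such a test exists, then $A_\lambda(P,Q)<e^{-h/3}$.

*Proof.* Note that $\alpha^\lambda=\beta^{\bar\lambda}=e^{-h}$. Decide $P$ when $P(y)>(\alpha/\beta)Q(y)$. The two errors are at most $(\alpha/\beta)^{\bar\lambda}A_\lambda$ and $(\beta/\alpha)^\lambda A_\lambda$. These are at most $\alpha$ and $\beta$ when $A_\lambda\le\alpha^\lambda\beta^{\bar\lambda}$.

Conversely, suppose a test has errors $u\le\alpha$ and $v\le\beta$. By data processing,
$$A_\lambda\le u^\lambda(1-v)^{\bar\lambda}+(1-u)^\lambda v^{\bar\lambda}<2e^{-h}\le e^{-h/3},$$
where the last step uses $h\ge\frac12\log8$. ∎

Define $I(P,Q)=(1-A_\lambda(P,Q))/(\lambda\bar\lambda)$. The following is the standard integral representation of this divergence.

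**Lemma 7.** If $D^{P,Q}_\pm$ are the profiles of $(P,Q)$, then
$$I(P,Q)=\sum_\sigma\int_0^\infty e^{-t/r_\sigma}D^{P,Q}_\sigma(t)\,dt.$$

*Proof.* For an atom with masses $P>Q\ge0$, direct integration gives
$$\lambda\bar\lambda\int_0^{\log(P/Q)}e^{-\bar\lambda t}(P-e^tQ)\,dt=\lambda P+\bar\lambda Q-P^\lambda Q^{\bar\lambda}.$$
Atoms with $P<Q$ are symmetric. Sum over atoms. ∎

Write $D^T_\pm$ for the profiles of $(Tp,Tq)$. For $\delta=0$, the next bound is due to Zamanlooy et al. [10] and its attainment to [2]. See [11] for contraction bounds with $\delta>0$.

**Lemma 8.** Every $(\varepsilon,\delta)$-LDP channel satisfies $D^T_\sigma(t)\le G_\sigma(t)$. For each $\sigma$ and $t$, a binary $(\varepsilon,\delta)$-LDP channel attains equality.

*Proof.* Take $\sigma=+$ and fix an output event $E$. Let $u$ and $u+d$ be the minimum and maximum of $T(E|x)$ over $x$. Then
$$Tp(E)-e^tTq(E)\le d\,D_+(t)-u(e^t-1).$$
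If $d\le\delta$, this is at most $\delta D_+(t)\le G_+(t)$.

Suppose $d>\delta$. Privacy for $E$ and for its complement gives $d\le\kappa u+\delta$ and $d\le\kappa(1-u-d)+\delta$. The first inequality says $u\ge(d-\delta)/\kappa$. Their sum gives $d-\delta\le(1-\delta)\theta$. Hence
$$Tp(E)-e^tTq(E)\le\delta D_+(t)+(d-\delta)\Big(D_+(t)-\frac{e^t-1}\kappa\Big)\le G_+(t).$$

For equality, let $f=\mathbf 1\{L>t\}$ and $E=\{1\}$. If $F_+(t)=0$, take $T(1|\cdot)=\delta f$. Otherwise take $T(1|\cdot)=\delta f+(1-\delta)\frac{1+\kappa f}{\kappa+2}$. Each channel is a mixture giving weight $1-\delta$ to an $\varepsilon$-LDP channel, so it is $(\varepsilon,\delta)$-LDP. ∎

We will also use the following elementary bounds, valid for either sign:
$$\nu-(e^t-1)\le D(t)\le\nu,\qquad e^{s\tau}-1\le s\,\kappa D(\tau)\quad(0\le s\le1).\tag{4}$$
The lower bound on $D$ comes from the event $\{L>0\}$ or $\{L<0\}$. The second statement follows from convexity and (2). The definitions and (4) then give
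$$\tfrac\theta2D(t)\mathbf 1\{t\le\tau/2\}\le F(t)\le\theta D(t)\mathbf 1\{t\le\tau\},\qquad \max(\delta D,F)\le G\le\min(D,\ \delta D+F).\tag{5}$$
Both $F$ and $G$ are nonincreasing.

## 4. The best channel for one user

**Proposition 9.** Let $I^*=\sup_{T\in\mathcal C(\varepsilon,\delta,\ell)}I(Tp,Tq)$. Then
$$S_\ell/640\le I^*\le8S_\ell .$$
When $\delta=0$, the lower bound is achieved by a channel with at most $\min(\ell,\,4+2\varepsilon)$ outputs.

*Proof of the upper bound.* Let $P=Tp$ and $Q=Tq$. Consider an output $y$ with $P_y>Q_y$, and put $c_y=\min\{\log(P_y/Q_y),r_+\}$. Its contribution to the integral in Lemma 7 is at most $(P_y-Q_y)c_y$.

Let $t_y$ be the dyadic number in $(c_y/4,c_y/2]$. The function $t\mapsto P_y-e^tQ_y$ is concave and is nonnegative at $c_y$. Therefore $P_y-e^{t_y}Q_y\ge(P_y-Q_y)/2$, and the contribution of $y$ is at most
$$8\,t_y\,(P_y-e^{t_y}Q_y).$$
Give $y$ the label $(+,t_y)$. Treat outputs with $P_y<Q_y$ symmetrically.

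The outputs with a given label $(\sigma,t)$ together contribute at most $8tD^T_\sigma(t)$, which is at most $8tG_\sigma(t)$ by Lemma 8. At most $\ell$ labels occur, so $I(P,Q)\le8S_\ell$.

*Proof of the lower bound.*

**Step 1: choosing thresholds.** For each sign $\sigma$, consider the two families
$$\big(\delta\,tD_\sigma(t)\big)_{t\le r_\sigma}\qquad\text{and}\qquad\big(\theta\,tD_\sigma(t)\big)_{t\le r_\sigma\wedge\tau_\sigma},\qquad t\text{ dyadic}.$$
Call them families of the first and second type. By (5), the $\ell$ largest terms of one of these four families sum to at least $S_\ell/4$. Its $\ell-1$ largest terms therefore sum to at least $S_\ell/8$. Select these terms, or all terms if $\ell=\infty$.

By symmetry assume $\sigma=+$, and drop the subscript. Put $w=\delta$ for the first type and $w=\theta$ for the second. When $\delta=0$, the family is of the second type.

Let $t_*$ be the largest dyadic number with $t_*\le\tau$ and $e^{t_*}-1\le\nu/2$. Then $t_*<1<r$, and $D(t_*)\ge\nu/2$ by (4). Hence
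$$\sum_{t\le t_*\text{ dyadic}}tD(t)\le t_*D(t_*)+t_*\nu\le3t_*D(t_*).$$
Replace all selected $t\le t_*$, if there are any, by the single value $t_*$. This yields finitely many dyadic numbers $r\ge t_1>\dots>t_m\ge t_*$ with $m\le\ell-1$ and
$$w\sum_{i=1}^mt_iD(t_i)\ge S_\ell/24.\tag{6}$$

Let $B(x)$ be the least $i$ with $L(x)>t_i$, and let $B(x)=m+1$ if there is none. For $i\le m$ we have $\{B\le i\}=\{L>t_i\}$, so
$$p(B\le i)-e^tq(B\le i)\ge D(t_i)\qquad(0\le t\le t_i).\tag{7}$$

**Step 2: the channel.** We construct an admissible channel $T$ with $m+1$ outputs such that
$$D^T_+(t)\ge\tfrac w4D(t_i)\qquad\text{for all }i\le m\text{ and }0\le t\le t_i/2.\tag{8}$$

For the first type, output $B(x)$ with probability $\delta$, and output $m+1$ otherwise. This channel is $(0,\delta)$-LDP. Applying (7) to the output event $\{1,\dots,i\}$ gives (8).

For the second type, use the $\varepsilon$-LDP randomized response
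$$T(y|x)=\frac{1+\kappa\mathbf 1\{B(x)=y\}}{\kappa+m+1},\qquad y=1,\dots,m+1.$$
In this case $t_i\le2^{1-i}\tau$ for every $i$.

We first bound $m$. If $m\ge2$, then $t_*<t_{m-1}\le\tau$. The maximality of $t_*$ and (4) give
$$\nu/2<e^{t_{m-1}}-1\le2^{2-m}\kappa\nu,$$
so $m<3+\log_2\kappa$. Thus in all cases $m\le3+\kappa$ and $m\le3+2\varepsilon$. This proves the claim about the number of outputs, and it gives $\kappa+m+1\le2(\kappa+2)$.

Next we bound the noise. For $t\le t_i/2\le2^{-i}\tau$, (4) gives
$$i(e^t-1)\le i2^{-i}\kappa D(\tau)\le\tfrac12\kappa D(t_i).$$
Using the output event $\{1,\dots,i\}$ and (7), we obtain
$$D^T_+(t)\ge\frac{\kappa D(t_i)-i(e^t-1)}{\kappa+m+1}\ge\frac{\kappa D(t_i)}{4(\kappa+2)}=\frac\theta4D(t_i).$$
This proves (8).

**Step 3: integration.** The intervals $(t_i/4,t_i/2]$ are disjoint, and $e^{-t/r}\ge e^{-1/2}$ on each of them. By Lemma 7, (8) and (6),
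$$I(Tp,Tq)\ge\frac{w}{16\sqrt e}\sum_it_iD(t_i)\ge\frac{S_\ell}{384\sqrt e}\ge\frac{S_\ell}{640}.\qquad∎$$

## 5. Fully interactive protocols

A *protocol* is a rooted tree of finite depth and countable branching. Each internal node is owned either by a user $i\in\{1,\dots,n\}$ or by a public coin, which we call user $0$ and which has no data. The owner draws the next child from a distribution depending on the node and on her own sample. The transcript is the leaf reached.

Users may speak many times, in an adaptively chosen order. Private coins kept between rounds are covered by using the conditional law of the next message given the sample and the transcript so far.

For a leaf $z$, let $g_i(z|x)$ be the product of the transition probabilities at user $i$'s nodes on the path to $z$, when her sample is $x$. Then
$$\Pr[z\mid x_1,\dots,x_n]=g_0(z)\prod_{i=1}^ng_i(z|x_i).\tag{9}$$

An *environment* for $i$ is a choice of one child at each node not owned by $i$. Restricted to the leaves consistent with an environment, $g_i$ is a channel. The protocol *obeys* $\mathcal C$ if, for every $i\ge1$, all these channels belong to $\mathcal C$ up to relabelling of outputs.

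In words, each user's messages jointly satisfy the constraint, whatever the others say. This is the usual notion for interactive private mechanisms [12, 13]. It covers the following models.

* Non-interactive and sequential protocols with channels in $\mathcal C$ obey $\mathcal C$.
* If each user writes at most $\log_2\ell$ bits in total, the protocol obeys the $\ell$-output constraint.
* If the transcript is $\varepsilon$-differentially private as a function of $(x_1,\dots,x_n)$, the protocol obeys pure $\varepsilon$-LDP after deleting nodes that no input reaches. Indeed, for each remaining leaf, choose the other users' samples so that their factors in (9) are positive, and cancel those factors.

The next argument is an analogue, for Rényi orders below one, of Lyu's concurrent composition theorem [12].

*Proof of Theorem 4.* Put $w_0=g_0$, and for $i\ge1$ put
$$w_i(z)=\Big(\sum_xp(x)g_i(z|x)\Big)^\lambda\Big(\sum_xq(x)g_i(z|x)\Big)^{1-\lambda}.$$
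By (9), $A_\lambda(\Pi_p,\Pi_q)=\sum_z\prod_{i=0}^nw_i(z)$.

For a node $v$, let $V_i(v)$ be the infimum, over environments for $i$ in the subtree at $v$, of the sum of $w_i$ over the consistent leaves of that subtree. By Hölder's inequality, $V_i(v)\le1$. At a leaf, $V_i=w_i$.

Suppose $v$ is owned by $i$, and let $u$ range over its children. Environments in different subtrees can be chosen independently, so $V_i(v)=\sum_uV_i(u)$. For $j\ne i$, an environment for $j$ may choose any child, so $V_j(v)\le V_j(u)$ for every $u$. Therefore
$$\prod_jV_j(v)\le\sum_u\prod_jV_j(u).$$
Iterating down the tree gives $\prod_jV_j(\text{root})\le A_\lambda(\Pi_p,\Pi_q)$. Since $V_0(\text{root})=1$ and $V_i(\text{root})\ge A^*$ for $i\ge1$, the inequality follows.

Now take $\lambda=b/(a+b)$. If an interactive protocol with $n$ users succeeds, Lemma 6 gives $(A^*)^n<e^{-h/3}$. Conversely, suppose $(A^*)^n<e^{-2h}$. Since $A_\lambda$ is multiplicative over products, Lemma 6 shows that $n$ independent uses of a single channel succeed. Hence $n^*\le6n^{\rm int}$. ∎

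At least one user is always needed, so the last paragraph also proves
$$n^*\asymp n^{\rm int}\asymp1+\frac h{\log(1/A^*)}.\tag{10}$$

*Remark.* When $\delta>0$, one could require only that the transcript be $(\varepsilon,\delta)$-private, averaging over the other users' coins. Theorem 2 still holds under this weaker requirement for constant errors and $\ell=\infty$. By [14, Lemma 2], the squared Hellinger distance between $\Pi_p$ and $\Pi_q$ is at most a universal constant times the sum, over $i$, of the squared Hellinger distances between $\Pi_q$ and the law obtained by switching only user $i$ to $p$. With the other samples drawn from $q$, the map from $x_i$ to the transcript is $(\varepsilon,\delta)$-LDP. Each summand is therefore $O(S_\infty)$ by Proposition 9.

## 6. Proofs of Theorems 1 and 2 and Corollary 5

*Proof of Theorem 2.* We have $1-A^*=\lambda\bar\lambda I^*$. Lemmas 7 and 8 and the bound $G\le D$ give
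$$A^*\ge\bar A\ge A_\lambda(p,q)\ge\sum_x\min(p(x),q(x))=1-\nu.$$
In particular, $\nu\le15/16$ implies $\bar A\ge1/16$.

**The case $\bar A\ge1/16$.** Here $\log(1/A^*)\asymp1-A^*\asymp\lambda\bar\lambda S_\ell$, by Proposition 9. Since $h\ge1$ and $\log(1/A^*)\le\log16$, the term $1$ in (10) can be dropped. Finally, $h/(\lambda\bar\lambda)=a+b$, which gives the first formula.

**The case $\bar A<1/16$.** We claim that $A^*\le2\sqrt{\bar A}$. For $t\in\mathbb R$, let $M(t)$ be the minimum of $Tp(0)+e^tTq(1)$ over binary $(\varepsilon,\delta)$-LDP channels. By Lemma 8,
$$M(t)=1-G_+(t)\quad\text{and}\quad M(-t)=e^{-t}(1-G_-(t))\qquad(t\ge0).$$
By its definition, $M(s)\ge M(t)\min(1,e^{s-t})$ for all real $s,t$. Hence, for every $t$,
$$\bar A=\lambda\bar\lambda\int_{\mathbb R}e^{-\bar\lambda s}M(s)\,ds\ \ge\ \lambda\bar\lambda M(t)\int_{\mathbb R}e^{-\bar\lambda s}\min(1,e^{s-t})\,ds=e^{-\bar\lambda t}M(t).$$
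The channel attaining $M(t)$ thus has $Tp(0)\le e^{\bar\lambda t}\bar A$ and $Tq(1)\le e^{-\lambda t}\bar A$. So
$$A^*\le Tp(0)^\lambda+Tq(1)^{\bar\lambda}\le e^{\lambda\bar\lambda t}\bar A^\lambda+e^{-\lambda\bar\lambda t}\bar A^{\bar\lambda}.$$
Minimizing over $t$ proves the claim.

It follows that $\bar A\le A^*\le\bar A^{1/4}$, and (10) gives the second formula. If the errors are constant, then $n^*\asymp1$ and $S_\ell\asymp I^*=4(1-A^*)\asymp1$, so the first formula holds as well.

**Proof of (3).** Every nonincreasing $g\ge0$ satisfies
$$\int_0^rg\le\sum_{t\le r\text{ dyadic}}tg(t)\le2\int_0^rg.$$
By (5) and the monotonicity of $D$, we also have $\int_0^rF\asymp\theta\int_0^{r\wedge\tau}D$ and $G\asymp\delta D+F$. Therefore
$$S_\infty\asymp\sum_\sigma\Big(\theta\int_0^{r_\sigma\wedge\tau_\sigma}D_\sigma+\delta\int_0^{r_\sigma}D_\sigma\Big).$$
For an atom with $L>0$, the function $p-e^tq$ is concave, nonincreasing and nonnegative on $[0,L\wedge c]$. Its integral over that interval lies between $\frac12(p-q)(L\wedge c)$ and $(p-q)(L\wedge c)$. Atoms with $L<0$ are symmetric. Summing over atoms gives (3). ∎

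*Proof of Theorem 1.* Apply Theorem 2 with $\delta=0$ and $r_\pm=2$. Replacing the cap $2$ by $1$ changes $J$ by at most a factor of $2$. ∎

*Proof of Corollary 5.* Part 1 follows from Theorem 2 and $\max(\delta D,F)\le G\le\delta D+F$.

For part 2, let $\ell_0=\lceil4+2\varepsilon\rceil$. Apply the upper bound of Proposition 9 to the channel that it constructs for $\ell=\infty$. This gives $S_\infty\lesssim S_{\ell_0}$. Also $S_\ell\ge\min(1,\ell/\ell_0)S_{\ell_0}$, which proves the inequality.

Sharpness is trivial for $\varepsilon\le2$. For $\varepsilon>2$, apply Theorem 3, proved below, with $\rho=e^{-\varepsilon}$ and $\nu=e^{-3\varepsilon/4}$. Every such pair has $n^*(\varepsilon,0,\infty)\lesssim e^\varepsilon$, and some such pair has $n^*(\varepsilon,0,\ell)\gtrsim e^\varepsilon(1+\varepsilon/\ell)$.

For part 3, sort the likelihood ratios. The functions $D_\pm$ are piecewise linear in $e^t$, so one scan solves (2). For each sign, the count in Step 2 of Proposition 9 shows that $[t_*,\tau\wedge r]$ contains at most $3+2\varepsilon$ dyadic numbers. A second scan evaluates $tD(t)$ at all of them. Keep the $\ell-1$ largest values (or all, if there are fewer) by linear-time selection, and choose the sign with the larger sum. The resulting thresholds satisfy (6), so randomized response on them has $I(Tp,Tq)\ge S_\ell/640$. By Lemma 6, $\lceil1280(a+b)/S_\ell\rceil$ users then suffice. ∎

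## 7. Proof of Theorem 3

Here $r_\pm=2$, $G=F$, $n^*\asymp1/S_\ell$ and $I(p,q)=2\rho$. Rounding down to a dyadic number shows that
$$S_\ell\ge\tfrac t2F_\sigma(t)\qquad\text{for every real }t\in(0,2].\tag{11}$$

### Bounds valid for every pair

Take $t=\min(1,\kappa)\nu/8$. Then $e^t-1\le2t$, so (4) gives $F_\sigma(t)\ge\theta\nu/2$. By (11),
$$S_\ell\gtrsim\min(1,\varepsilon)^2\nu^2.\tag{12}$$
Also $\tau_\sigma\le\kappa\nu$ by (2), so (5) gives $S_\infty\lesssim\theta\kappa\nu^2$. These two bounds settle the case $\varepsilon\le1$.

Now let $\varepsilon\ge1$, so that $\theta\asymp1$ and $\kappa\asymp e^\varepsilon$. By Lemma 7, one sign has $\int_0^\infty e^{-t/2}D\ge\rho$. Fix that sign. Since $D$ is nonincreasing, this integral is at most $\sum_{j\ge0}e^{-j}\int_0^2D$. Hence $\int_0^2D\ge\rho/2$.

*Case 1: $D(\tau)\ge\rho/8$.* By (2), $\tau\ge\log(1+\kappa\rho/8)\gtrsim\min(1,\kappa\rho)$. Apply (5) and (11) at $t=\min(\tau/2,2)$ to get
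$$S_\ell\gtrsim\min(\rho,\kappa\rho^2).$$

*Case 2: $D(\tau)<\rho/8$.* By (2), $F(t)\ge\theta(D(t)-D(\tau))$ for all $t\ge0$. Therefore
$$\sum_{t\le1\text{ dyadic}}tF(t)\ge\int_0^2F\ge\theta\rho/4.$$
Since $F\le\theta\nu$, the terms with $t\le\rho/(16\nu)$ sum to at most $\theta\rho/8$. At most $4+\log_2(2\nu/\rho)$ terms remain. Keeping the $\ell$ largest gives
$$S_\ell\gtrsim\frac{\rho}{1+\log(2\nu/\rho)/\ell}.$$

The two cases and (12) prove the upper bound in Theorem 3.

### Matching examples

Given a finitely valued random variable $U\in[0,1]$, define
$$p(u,\pm)=\Pr[U=u]\,\frac{1\pm u}2,\qquad q(u,\pm)=\Pr[U=u]\,\frac{1\mp u}2 .$$
This pair has total variation distance $\mathbb EU$ and squared Hellinger distance $\mathbb E\phi(U)$. Note that $\phi(s)>s^2$ for $s\in(0,1]$. The atom $(u,+)$ has $L>t$ exactly when $u>\tanh(t/2)$, and $\tanh(t/2)\ge t/3$ on $[0,2]$. Hence
$$D_\pm(t)\le\mathbb E\big[U\mathbf 1\{U>t/3\}\big]\qquad(0\le t\le2).$$

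Let $W\in(0,1]$ be finitely valued and satisfy
$$\mathbb EW>\nu,\qquad\mathbb E\phi(W)\ge(\rho/\nu)\,\mathbb EW.\tag{13}$$
For $\mu\in[0,\nu/\mathbb EW]$, let $U$ be distributed as $W$ with probability $\mu$. Otherwise let $U$ equal the constant $(\nu-\mu\mathbb EW)/(1-\mu)$, which lies in $[0,\nu]$. Then $\mathbb EU=\nu$.

The quantity $\mathbb E\phi(U)$ is continuous in $\mu$. It equals $\phi(\nu)\le\rho$ at $\mu=0$, and by (13) it is at least $\rho$ at the other endpoint. Choose $\mu$ with $\mathbb E\phi(U)=\rho$. The resulting pair has exactly the prescribed $\nu$ and $\rho$, and
$$\mu\,\mathbb EW^2\le\rho,\qquad D_\pm(t)\le\nu\mathbf 1\{t<3\nu\}+\mu\,\mathbb E\big[W\mathbf 1\{W>t/3\}\big]\quad(t\le2).$$
The term $\nu\mathbf 1\{t<3\nu\}$ contributes at most $12\nu^2$ to $S_\infty$. We make two choices of $W$.

*First choice: $W=1$.* Condition (13) holds because $\nu<1$ and $\rho\le2\nu$. We have $F_\pm(t)\le\nu\mathbf 1\{t<3\nu\}+(\rho-t/\kappa)_+$, so
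$$S_\ell\le12\nu^2+4\kappa\rho^2.$$

*Second choice, used when $\rho\le\nu$ and $\ell<\infty$.* Let $N=\lfloor\log_2(\nu/\rho)\rfloor$, and let $\Pr[W=2^{-j}]$ be proportional to $4^j$ for $0\le j\le N$. Then $W\ge\rho/\nu>\nu$, which gives (13). Each value of $W$ contributes equally to $\mathbb EW^2$. Therefore
$$\mu\,\mathbb E\big[W\mathbf 1\{W>t/3\}\big]\le\frac\rho{N+1}\sum_{j\ge0:\ 2^j<3/t}2^j\le\frac{6\rho}{(N+1)t},$$
and so
$$S_\ell\le12\nu^2+\frac{6\ell\rho}{N+1}.$$

Finally, every pair satisfies $S_\ell\lesssim I(p,q)=2\rho$, by Proposition 9 and data processing. The supremum of $n^*$ is thus at least a constant times each of
$$\min\Big\{\frac1{\nu^2},\frac1{\kappa\rho^2}\Big\},\qquad\min\Big\{\frac1{\nu^2},\frac{\log(2\nu/\rho)}{\ell\rho}\Big\},\qquad\frac1\rho .$$
When $\rho>\nu$ or $\ell=\infty$, the second bound follows from the third. The maximum of the three matches the upper bound up to a constant. ∎

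## 8. Scope

The constants are not optimized. We do not treat the weak-detection regime, where $\alpha+\beta$ is close to $1$. For $\delta>0$ we determine the sample complexity and give channels that are optimal up to constants, but we do not identify the exactly optimal channels.
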